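\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\h}{\mathfrak{h}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[On the supports of some representations]{On the supports of some representations of the rational Cherednik algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the polynomial representation of a rational Cherednik algebra contains singular vectors spanning the reflection representation or one of its Galois conjugates. We find the support of the corresponding quotient, with multiplicities, for every irreducible complex reflection group and every parameter. This extends a theorem of Chmutova and Etingof on the symmetric group.
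\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be an irreducible complex reflection group with reflection representation $\h$, and let $M_c=\BC[\h]$ be the polynomial representation of its rational Cherednik algebra. Let $U\subset M_c$ be a space of singular vectors isomorphic to a Galois conjugate of $\h$, and put $V=M_c/(U)$. For $W=S_n$, Chmutova and Etingof \cite[Theorem 3.2]{CE} showed that the support of $V$ is the orbit of an explicit linear subspace. They also examined the groups $G(l,1,n)$. Here we determine the support for all $W$, all complex $c$ and all such $U$.

In type $A$ the module $V$ is now well understood: it is irreducible \cite{ES} and Cohen--Macaulay, and its character is known \cite{EGL}. For real $W$ and constant $c$, Feigin and Silantyev \cite{FS} classified the spaces $U$, identifying them with gradients of polynomial twisted periods. Kang \cite{K} has recently studied critical schemes of such periods in a Lie-theoretic setting, and we claim no priority for individual cases of Weyl groups with constant $c$. Feigin \cite{F} found the orbits of intersections of reflection hyperplanes whose radical ideals are submodules. The support of the irreducible quotient $L_c$ of $M_c$ was computed in \cite{E,GJ}, but this gives only a lower bound for the support of $V$. For instance, for $E_7$ and $c=1/2$ the module $L_c$ is finite dimensional, while $V$ will turn out to have Gelfand--Kirillov dimension $4$.

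Section 2 contains the main result, Theorem \ref{main}. It says in particular that the support is always equidimensional, and that it is the orbit of a single subspace whenever $W$ is well-generated. In the same section we show that $V$ is generically a complete intersection and compute its multiplicities.

Section 3 gives a uniform answer for well-generated groups and constant parameters. The space $U$ determines an eigenvector of a Coxeter element, and the support is read off from the position of this vector relative to the noncrossing partitions. For real groups the rule is very simple: take the corresponding eigenvector of the Cartan matrix and delete the nodes at which it vanishes. The theorem of \cite{CE} is the case of the vector $(\sin \pi jr/n)_j$.

Section 4 treats the groups $G(l,e,n)$, and Section 5 the remaining groups, with arbitrary parameters. The general theorem thus relies on the Shephard--Todd classification. We do not determine the embedded components of $V$, nor do we consider singular vectors of other isotypes.

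\section{Singular vectors for a general complex reflection group}

\subsection{Definitions and notation}
Standard facts on reflection groups can be found in \cite{LT,OT}. Let $\ell=\dim\h$. A reflection hyperplane $H$ will be called a mirror. It has an equation $\alpha_H$ and a pointwise stabilizer $W_H$ of order $n_H$. A flat is an intersection of mirrors, and a point is regular if it lies on no mirror. The Coxeter number is $h=h(W)=\frac1\ell\sum_H n_H$. As in \cite{CE}, the Dunkl operators are
$$
\partial_y-\sum_{s}\frac{2c_s}{1-\lambda_s}\frac{(\alpha_s,y)}{\alpha_s}(1-s),\qquad y\in\h,
$$
where $s$ runs over the reflections and $\lambda_s$ is the nontrivial eigenvalue of $s$ on $\h^*$. A polynomial is singular if all these operators kill it.

Throughout, $E$ is a Galois conjugate of $\h$, for example $\h$ or $\h^*$. Let $\pi_H$ be the $W_H$-equivariant projector of $E$ onto the line on which $W_H$ acts nontrivially. A \emph{covariant} is an equivariant polynomial map $f:\h\to E$. The copies $U$ of $E^*$ in $M_c$ are the spans of the components of nonzero covariants. Such a copy consists of singular vectors if and only if
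\begin{equation}\label{KZ}
df=\sum_H\kappa_H\frac{d\alpha_H}{\alpha_H}\,\pi_Hf,
\qquad\text{where}\quad
\kappa_H\pi_H=\sum_{1\ne s\in W_H}\frac{2c_s}{1-\lambda_s}(1-s^{-1})\Big|_E.
\end{equation}
We then call $f$ a \emph{singular covariant}, and we call the numbers $\kappa_H$ the weights. If $n_H=2$ then $\kappa_H=2c_s$. By Schur's lemma $\sum\kappa_H\pi_H$ is the scalar
$$
r=r(W)=\frac1\ell\sum_H\kappa_H.
$$
So $f$ is homogeneous of degree $r$, and $r$ is a positive integer. The support of $V=M_c/(U)$ is
$$
Z=\{x\in\h: f(x)=0\}.
$$
We say that the parameter is \emph{constant} if $\kappa_H=\nu n_H$ for all $H$, in which case $\nu=r/h$. This is automatic when there is one orbit of mirrors. For real groups it means that $c_s=\nu$ for all $s$.

The covariants form a free $\BC[\h]^W$-module of rank $\ell$. Let $\Phi$ be a matrix whose columns are a homogeneous basis, of degrees $e_1,\dots,e_\ell>0$. For $E=\h^*$ these are the exponents of $W$. The matrix $\Phi(x)$ is invertible for regular $x$. Near a generic point of $H$, in a basis of $E$ in which $\pi_H=\diag(1,0,\dots,0)$, we have
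\begin{equation}\label{loc}
\Phi=DG,\qquad D=\diag(\alpha_H^{m_H},1,\dots,1),\qquad 0<m_H<n_H,
\end{equation}
with $G$ holomorphic, invertible and $W_H$-invariant.

Suppose that $x$ is regular and $gx=\theta x$, where $g\in W$. The columns of $\Phi(x)$ are eigenvectors of $g$ with eigenvalues $\theta^{e_i}$. A solution of \eqref{KZ} is determined by its value at $x$. Hence a singular covariant satisfies
\begin{equation}\label{eig}
f(x)\ne0,\qquad gf(x)=\theta^rf(x),\qquad \theta^r\in\{\theta^{e_1},\dots,\theta^{e_\ell}\}.
\end{equation}

Finally, let $X$ be a flat. We write its pointwise stabilizer as a product $W_X=W_1\times\dots\times W_N$ of irreducible reflection groups of ranks $\ell_i$. Then $\h=X\oplus\bigoplus\h_i$ and $E=E_0\oplus\bigoplus E_i$, with $E_0=E^{W_X}$. Each $W_i$ inherits the weights of its mirrors, and we put $r_i=r(W_i)$.

\subsection{The main theorem}

\begin{theorem}\label{main}
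Let $W$ be any irreducible complex reflection group, $c$ any parameter, and $U\subset M_c$ any space of singular vectors isomorphic to a Galois conjugate of $\h$.

(i) The support $Z$ of $V$ is given explicitly by Corollary \ref{real} for $S_n$, by Theorem \ref{family} for the other groups $G(l,e,n)$ with $n\ge3$, by Proposition \ref{rank2} in rank $2$, and by Corollary \ref{exc} and Propositions \ref{F4}, \ref{G26} for the exceptional groups of rank at least $3$.

(ii) The irreducible components of $Z$ are flats of equal dimension. They form a single $W$-orbit, except possibly when $W=G(l,e,n)$ with $1<e<l$, or when $W$ has rank $2$ and is not generated by two reflections.

(iii) At the generic point of a component $X$, the algebra $V$ is a complete intersection of length $\prod_i r_i^{\ell_i}$.
\end{theorem}

Part (iii) is proved in the next subsection, and the proof of (i), (ii) is completed in Subsection \ref{end}.

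\subsection{The local structure}
The following lemma is an elementary substitute for the restriction functors of \cite{BE}.

\begin{lemma}\label{local}
(i) $Z$ is a union of flats.

(ii) Let $X\subset Z$ be a flat. There is a nonempty set $I\subset\{1,\dots,N\}$ such that the flat fixed by $\prod_{i\in I}W_i$ lies in $Z$, and each $W_i$, $i\in I$, has a singular covariant $g_i:\h_i\to E_i$. In particular, $r_i\in\BZ_{>0}$ for $i\in I$.

(iii) If $X$ is a component of $Z$, then $I=\{1,\dots,N\}$, the $g_i$ can be chosen to vanish only at $0$, and Theorem \ref{main}(iii) holds.
\end{lemma}

\begin{proof}
(i) The points with stabilizer exactly $W_X$ form a connected open subset of $X$. On it \eqref{KZ} restricts to a linear system without poles. So $f$ vanishes there everywhere or nowhere.

(ii) Write a point of $\h$ as $(z,x_1,\dots,x_N)$, and expand $f=\sum f_{\mathbf a}$ by multidegree in $x_1,\dots,x_N$, over the field $F=\BC(X)$. Let $\mathcal E_i$ be the Euler field of $\h_i$ and $\Pi_i$ the projector onto $E_i$. By \eqref{KZ},
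\begin{equation}\label{euler}
\mathcal E_if=(r_i\Pi_i+A_i)f,
\end{equation}
where the matrix $A_i$ has entries in $F[[x_1,\dots,x_N]]$ vanishing at $x_i=0$. If $\mathbf a$ is minimal with $f_{\mathbf a}\neq0$, then $\mathbf a\ne0$ and $a_if_{\mathbf a}=r_i\Pi_if_{\mathbf a}$ for all $i$. Hence exactly one $a_i$ is nonzero, it equals $r_i$, and $f_{\mathbf a}$ takes values in $E_i$. Let $I$ be the set of indices obtained in this way, and let $g_i$ be the corresponding terms.

Every term of $f$ has degree at least $r_i$ in $x_i$ for some $i\in I$. So $f=0$ when $x_i=0$ for all $i\in I$. Now restrict \eqref{KZ} to $z+\h_i$ for generic $z$. Its terms of lowest order say that $g_i$ is singular for $W_i$.

(iii) By (ii), $I$ contains all indices. Suppose that $g_i$ has a nontrivial zero for generic $z$. By (i) it vanishes on a one-dimensional flat $L\subset\h_i$, which we may take independent of $z$. By \eqref{euler}, if $f|_{X\oplus L}\neq0$ then its lowest term along $X$ has degree $0$ or $r_i$. Both terms vanish, so $X\oplus L\subset Z$, a contradiction.

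Give $x_i$ the degree $1/r_i$, and write $f=(f_0,f_+)$ with $f_0\in E_0$ and $f_+\in\bigoplus E_i$. The initial forms of the components of $f_+$ are the components of the $g_i$, which form a system of parameters. So $f_+$ defines a complete intersection of length $\prod r_i^{\ell_i}$ in $F[[x_1,\dots,x_N]]$.

It remains to show that $f_0=Sf_+$ for a matrix $S$ of power series. Put $\mathcal E=\sum\mathcal E_i/r_i$ and $A=\sum A_i/r_i$, and split $A$ into blocks. Since $A$ has no constant term, the equation
$$
(\mathcal E+1)S=A_{0+}+A_{00}S-SA_{++}-SA_{+0}S
$$
can be solved degree by degree. By \eqref{euler}, the vector $g=f_0-Sf_+$ satisfies $\mathcal Eg=(A_{00}-SA_{+0})g$. A nonzero solution of this equation has a nonzero constant term. Therefore $g=0$.
\end{proof}

\begin{corollary}\label{coprime}
If the parameter is constant and $(r,h)=1$, then $Z=\{0\}$.
\end{corollary}

\begin{proof}
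The central element $\sum_s(1-s)\in\BZ W$ acts on $\h$ by the rational number $h$, so Coxeter numbers are integers. It acts as the sum of the orthogonal projectors onto the lines $H^\perp$, with coefficients $n_H$. If $X\ne0$, then by irreducibility some mirror not belonging to $W_i$ fails to contain $\h_i$, whence $h(W_i)<h$. Thus $r_i=rh(W_i)/h$ is not an integer, and Lemma \ref{local}(ii) applies.
\end{proof}

\section{The support for well-generated groups}

\subsection{The results}
In this section $W$ is well-generated, i.e., generated by $\ell$ reflections, and the parameter is constant. There are basic invariants $y_1,\dots,y_{\ell-1},t$ with $d_a=\deg y_a<\deg t=h$, and the discriminant $\Delta=\prod\alpha_H^{n_H}$, suitably scaled, is monic of degree $\ell$ in $t$ \cite[Theorem 2.4]{B}.

Fix $x_0\in\h$ with $y(x_0)=0$ and $t(x_0)=1$, and let $\zeta=e^{2\pi i/h}$. The point $x_0$ is regular, and there is a unique $w\in W$ with $wx_0=\zeta x_0$. This is a Coxeter element. Let $|u|$ be the least number of reflections with product $u$. A factorization $w=w_1\cdots w_N$ with all $w_i\ne1$ is called reduced if $\sum|w_i|=\ell$. We write $u\preceq w$ if $|u|+|u^{-1}w|=\ell$. These elements $u$ are the noncrossing partitions of $W$.

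\begin{theorem}\label{cox}
Let $\nu=r/h$, where $r$ is a positive integer.

(i) The map $f\mapsto v=f(x_0)$ is a bijection from the singular covariants to the eigenvectors of $w$ in $E$ with eigenvalue $\zeta^r$.

(ii) Every flat is conjugate to a fixed space $\h^u$ with $u\preceq w$, and for such $u$
$$
\h^u\subset Z\quad\Longleftrightarrow\quad v\in(1-u)E.
$$
\end{theorem}

For real $W$ and $E=\h$, part (i) amounts to the classification in \cite{FS}. Our concern is part (ii).

\begin{corollary}\label{real}
Let $W$ be real, $U\cong\h$, $c=r/h$ and $d=(r,h)$. The spaces $U$ correspond bijectively to the lines of eigenvectors of the Cartan matrix $(-2\cos\frac{\pi}{m_{ij}})$ with eigenvalue $2-2\cos\pi c$. Let $J$ be the set of nodes at which the eigenvector is nonzero. Then
$$
Z=W\cdot\h^{W_J}.
$$
Every irreducible factor of $W_J$ has Coxeter number $h/d$, and $V$ has multiplicity $(r/d)^{|J|}$ along each component. It is finite dimensional if and only if $d=1$.
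\end{corollary}

For $S_n$ the eigenvector is $(\sin\pi jr/n)_{0<j<n}$. It vanishes exactly at the multiples of $n/d$, so $W_J=(S_{n/d})^d$. This is \cite[Theorem 3.2]{CE}.

\begin{proof}
Color the nodes alternately by $+$ and $-$, and let $w_\pm$ be the product of the simple reflections of each color. We can choose $x_0$ so that $w=w_+w_-$. For a set $K$ of nodes, the corresponding subword $u$ of $w$ satisfies $u\preceq w$ and $\h^u=\h^{W_K}$, and $(1-u)\h$ is spanned by the simple roots in $K$. Every flat is conjugate to some $\h^{W_K}$. So Theorem \ref{cox} gives $Z=W\cdot\h^{W_J}$, where $J$ is the set of simple roots occurring in $v$.

Write $v=v_++v_-$ according to color, and let $2-A$ be the Cartan matrix. The equation $w_-v=\zeta^rw_+v$ means that $Av_+=(1+\zeta^r)v_-$ and $Av_-=(1+\zeta^{-r})v_+$. Equivalently, $v_++e^{\pi ic}v_-$ is an eigenvector of $A$ with eigenvalue $2\cos\pi c$.

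If $d=1$ then $Z=\{0\}$ by Corollary \ref{coprime}. If $d>1$ then $w^{h/d}\neq1$ fixes $v$, so some reflection $s$ fixes $v$. In a real group $u=ws\preceq w$ for every reflection $s$. Since $uv=\zeta^rv\ne v$, the line $\h^u$ lies in $Z$. Applying this criterion to the covariants $g_i$ of Lemma \ref{local}(iii), we see that $r_i/h(W_i)$ is the fraction $r/h$ in lowest terms. The remaining claims follow.
\end{proof}

\begin{corollary}\label{exc}
Let $W$ be exceptional of rank at least $3$, and different from $F_4$, $G_{26}$, $G_{31}$. Then $Z=\{0\}$ except in the following cases, where $Z$ is the orbit of one flat $X$.
$$
\begin{array}{c|cccccc}
W&H_3&E_6&E_7&G_{25}&G_{33}&G_{33}\\ \hline
h/(r,h)&2&3&2&3&2&6\\
W_X&A_1^2&A_2^2&A_1^3&(\BZ/3)^2&A_1^3&D_4\\
\dim X&1&2&4&1&2&1
\end{array}
$$
For $E_7$ the subgroup is given by the nodes $2,5,7$ in Bourbaki's numbering.
\end{corollary}

\begin{proof}
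These groups are well-generated and have one orbit of mirrors. The criterion of Theorem \ref{cox} and the order of $\zeta^r$ are preserved by automorphisms of $\BC$, so we may take $E=\h^*$. Then $r$ is congruent to an exponent modulo $h$. By Corollary \ref{coprime} we need only consider exponents not prime to $h$. The resulting values of $\nu$ modulo $1$ are $\frac12$ for $H_3$ and $E_7$; $\frac13,\frac23$ for $E_6$; $\frac23$ for $G_{25}$; $\frac16$ for $G_{27}$; and $\frac16,\frac12$ for $G_{33}$.

In the real cases the eigenvector of the Cartan matrix is supported on the two end nodes of $H_3$, on the two long arms of $E_6$, and on the nodes $2,5,7$ of $E_7$.

For the other groups we use the lists of parabolic subgroups in \cite[Appendix C]{OT}. By \eqref{eig}, a factor $W_i$ can have a singular covariant only if $\nu h(W_i)$ is congruent to one of its exponents modulo $h(W_i)$. The proper irreducible parabolic subgroups of $G_{27}$ have Coxeter numbers at most $5$, so there $Z=\{0\}$.

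The exponents of $G_{25}$ are $5,8,11$, and those of $G_{33}$ are $3,5,9,11,17$. Put $g=w^{h/6}$ and $\theta=\zeta^{h/6}$. The map $f$ sends the $\theta$-eigenspace of $g$ in $\h$ to its $\theta^r$-eigenspace in $E$. The dimensions of these spaces are $2$ and $1$ for $G_{25}$, and $3$ and $2$ for $G_{33}$. Hence $Z\neq\{0\}$.

The one-dimensional flats of $G_{25}$ form two orbits, of types $G_4$ and $(\BZ/3)^2$. The group $G_4$ has Coxeter number $6$ and exponents $3,5$. So the first orbit is not in $Z$, and consequently no mirror is.

The proper irreducible parabolic subgroups of $G_{33}$ are $A_1,\dots,A_4$, $D_4$, $G(3,3,3)$ and $G(3,3,4)$. The last two have Coxeter numbers $6$ and $9$, and the exponents of $G(3,3,3)$ are $2,2,5$. For $\nu\equiv\frac16$ this leaves only $D_4$. For $\nu\equiv\frac12$ it leaves $A_1,A_3,D_4$, so by Lemma \ref{local}(iii) and Corollary \ref{real} a component has type $A_1^j$, where $j\le3$. No mirror lies in $Z$, because flats of type $A_2$ do not. If a flat of type $A_1^2$ lay in $Z$, then so would one of type $A_1\times A_2$, and hence a mirror, by Lemma \ref{local}(ii). Thus $j=3$. The types $D_4$ and $A_1^3$ each form one orbit.
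\end{proof}

\subsection{A basis of covariants}
For $E=\h$ and $E=\h^*$ the next lemma belongs to the theory of flat structures on orbit spaces, begun by K. Saito and extended to well-generated groups in \cite{KMS,AL,KoMS}. We give a direct proof valid for all $E$. Put
$$
B=\diag(e_1/h,\dots,e_\ell/h),\qquad \omega=\sum_Hn_H\pi_H\frac{d\alpha_H}{\alpha_H}.
$$

\begin{lemma}\label{frame}
We have $0<e_i<h$. The basis $\Phi$ can be chosen so that
$$
\Phi^{-1}d\Phi=\Theta B,\qquad \Phi^{-1}\omega\Phi=\Theta,\qquad
\Theta=\Big(dt-\sum_aC_a\,dy_a\Big)T^{-1},
$$
where the matrices $T-t$ and $C_a$ are polynomial in $y$. Moreover, $K=T\Phi^{-1}$ is a polynomial function on $\h$.
\end{lemma}

\begin{proof}
Let $e_i^*$ be the degrees attached to $E^*$. By \eqref{loc}, $\sum e_i=\sum m_H$ and $\sum e_i^*=\sum(n_H-m_H)$, so $\sum(e_i+e_i^*)=\ell h$. Comparing the eigenvalues of $w$ on $E$ and $E^*$, we can arrange that $h$ divides each $e_i+e_i^*$. Hence $e_i+e_i^*=h$, and $e_i<h$.

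The form $\Omega=\Phi^{-1}d\Phi$ descends to $\h/W$ and has poles only along $\Delta=0$. Its $(i,j)$ entry is homogeneous of degree $e_j-e_i<h$. Expand it in powers of $1/t$ over $\BC[y]$. For reasons of degree, the coefficient of $dt$ is $O(1/t)$, and the rest has a polynomial limit $\Omega_\infty(y)$ as $t\to\infty$.

The connection $d+\Omega_\infty$ is flat, and $(\Omega_\infty)_{ij}=0$ unless $e_j>e_i$. So the solution of $dS=-\Omega_\infty S$, $S(0)=1$, is polynomial and unipotent, with $S_{ij}$ homogeneous of degree $e_j-e_i$. Replacing $\Phi$ by $\Phi S$, we get $\Omega_\infty=0$. The value of $\Omega$ on the Euler field is $hB$, so now $t\,\Omega(\partial_t)\to B$.

Near a generic $y$ the roots $t_1(y),\dots,t_\ell(y)$ of $\Delta$ are distinct. By \eqref{loc}, $\Omega$ has a logarithmic pole along $t=t_k$, with residue $R_k(y)=\frac{m_H}{n_H}G^{-1}\pi_HG$ of rank one. Liouville's theorem in the variable $t$ gives $\Omega=\sum R_k\,d\log(t-t_k)$, and so $\sum R_k=B$. The $\ell$ matrices $P_k=R_kB^{-1}$ have rank one and sum $1$. They are therefore orthogonal idempotents. Set
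$$
\Theta=\Omega B^{-1}=\sum P_k\,d\log(t-t_k),\quad T=\sum(t-t_k)P_k,\quad C_a=\sum\frac{\partial t_k}{\partial y_a}P_k.
$$
Then $\Theta$ has the stated form. Up to sign, $T-t$ and $C_a$ are coefficients of the expansion of $\Theta$ in $1/t$, so they are polynomial.

Consider a generic point of a mirror $H$, lying over $t=t_k$. On $H$ the first basis vector spans the image of $GP_kG^{-1}$, so it is an eigenvector of every $GP_jG^{-1}$. Hence the entries $(i,1)$, $i>1$, of these matrices vanish on $H$. Being invariant, they are divisible by $\alpha_H^{n_H}$. Conjugating by $D$, we find that $\Phi P_j\Phi^{-1}$ is holomorphic for all $j$, and that $\Phi P_k\Phi^{-1}=\pi_H$ on $H$.

Thus $\Phi\Theta\Phi^{-1}-\omega$ has no poles. It is a polynomial $1$-form invariant under dilations, so it is zero. Likewise the first column of $GTG^{-1}$ is divisible by $\alpha_H^{n_H}$, so $T\Phi^{-1}=G^{-1}(GTG^{-1})D^{-1}$ has no poles.
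\end{proof}

\subsection{Proof of Theorem \ref{cox}}
By Lemma \ref{frame}, the substitution $f=\Phi\xi$ turns \eqref{KZ} into $d\xi=\Theta(\nu-B)\xi$, that is,
\begin{equation}\label{okubo}
T\partial_t\xi=(\nu-B)\xi,\qquad (\partial_{y_a}+C_a\partial_t)\xi=0.
\end{equation}
The map in (i) is well defined and injective by \eqref{eig}. We construct its inverse by an analog of the residue formula used in \cite{CE}. Let $wv=\zeta^rv$, $v\ne0$. Then $\nu=\nu_0+j_0$, where $j_0\in\BZ_{\ge0}$ and $\nu_0\in(0,1)$ is an eigenvalue of $B$.

Let $\sigma(y)$ be the local lift of $(y,1)$ to $\h$ with $\sigma(0)=x_0$. For $t$ large relative to $y$, put
$$
x(y,t)=t^{1/h}\sigma\big((t^{-d_a/h}y_a)_a\big),\qquad \eta(y,t)=\Phi(x(y,t))^{-1}v.
$$
Since $v$ is constant, $\eta$ satisfies \eqref{okubo} with $\nu$ replaced by $0$. When $t$ goes once around a large circle, $x$ becomes $wx$, and $\eta$ is multiplied by $\zeta^{-r}$. Also $\eta\to0$ as $t\to\infty$. So for large $s$ there is a convergent expansion
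\begin{equation}\label{exp}
\eta(y,t+s)=\sum_{j\ge0}\eta_j(y,t)\,s^{-\nu_0-j}.
\end{equation}
Each $\eta_j$ satisfies the second equation in \eqref{okubo}. The identities $(T+s)\partial_s\eta=-B\eta$ and $\partial_s\eta=\partial_t\eta$ give $B\eta_0=\nu_0\eta_0$, $\partial_t\eta_0=0$, and
\begin{equation}\label{rec}
(\nu_0+j+1-B)\eta_{j+1}=-(\nu_0+j)T\eta_j,\qquad \partial_t\eta_{j+1}=-(\nu_0+j)\eta_j.
\end{equation}
(For real groups this is the shift relation of \cite[Section 3]{FS}.) It follows that $\eta_0$ is constant, that all $\eta_j$ are polynomial, and that $T\partial_t\eta_j=(\nu_0+j-B)\eta_j$.

Thus $\Phi\eta_{j_0}$ is a covariant satisfying \eqref{KZ}. Since $\eta(0,t)=t^{-\nu_0}\Phi(x_0)^{-1}v$, its value at $x_0$ is $\binom{-\nu_0}{j_0}v\neq0$. This proves (i), and shows that $f$ is proportional to $\Phi\eta_{j_0}$.

Now fix any $y$. Let $t_1,\dots,t_N$ be the distinct roots of $\Delta(y,\cdot)$. Take standard loops around them whose product is a large circle. Continuing $x(y,t)$ along these loops gives a factorization $w=w_1\cdots w_N$. We use the following results of Bessis \cite[Section 7]{B}, which are collected in \cite[Subsection 2.2, (P1)--(P3)]{R}:
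\begin{itemize}
\item this factorization is reduced;
\item $\h^{w_i}$ is conjugate to the smallest flat containing a preimage of $(y,t_i)$;
\item every reduced factorization of $w$ arises from some $y$.
\end{itemize}
Since $Z$ is a $W$-stable union of flats, part (ii) follows from these facts and the next lemma. (The case $u=1$ is trivial.)

\begin{lemma}
For each $k$ the following are equivalent:

(a) $f$ vanishes at the points over $(y,t_k)$;

(b) $w_iv=v$ for all $i\neq k$;

(c) $v\in(1-w_k)E$.
\end{lemma}

\begin{proof}
Continuation around $t_i$ replaces $v$ by $w_i^{-1}v$ in the formula for $\eta$. The function
$$
\psi(s)=s^{\nu_0}\eta(y,t_k+s)
$$
is holomorphic at infinity. So (b) says that $\psi$ continues to a single-valued function on the complement of the points $t_i-t_k$.

Assume (a). Then $T\eta_{j_0}=K\Phi\eta_{j_0}$ vanishes at $(y,t_k)$. By \eqref{rec}, so do all $\eta_j$ with $j>j_0$. Hence $\psi$ is a polynomial in $1/s$, and (b) holds.

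Assume (b). The function $T\eta=Kv$ is bounded for bounded $t$. So the single-valued function $s^{\nu_0-1}(T\eta)(y,t_k+s)$ is bounded near the nonzero punctures and is $o(1/s)$ at $0$. It tends to $\eta_0$ at infinity, hence equals $\eta_0$. Since $\partial_t(T\eta)=(1-B)\eta$ and $1-B$ is invertible, we obtain
$$
\eta(y,t_k+s)=s^{-\nu_0}\eta_0.
$$
By \eqref{exp}, $\eta_j(y,t_k)=0$ for $j>0$. Moreover $\Phi(x(y,t_k+s))\eta_0=s^{\nu_0}v$ tends to $0$ with $s$. So every $\Phi\eta_j$ vanishes over $(y,t_k)$, which gives (a).

Condition (b) implies $w_kv=\zeta^rv\neq v$, and hence (c). For the converse, note that $1-w$ is invertible on $E$ and $\dim(1-w_i)E\le|w_i|$. Therefore $E=\bigoplus(1-w_i)E$. If (c) holds, then in the sum
$$
(\zeta^r-1)v=\sum_i(w_i-1)w_{i+1}\cdots w_Nv
$$
all terms with $i\ne k$ vanish. Thus $w_i$ fixes $v$ for $i>k$, and fixes $wv=\zeta^rv$ for $i<k$.
\end{proof}

\section{The support for the groups $G(l,e,n)$}

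\subsection{The formula for the singular vectors}
Let $l\ge2$, $n\ge3$ and $e\mid l$. The group $W=G(l,e,n)$ consists of the monomial matrices whose nonzero entries are $l$-th roots of unity, with product an $(l/e)$-th root of unity. The representation $E$ is obtained by raising the entries to a power $q$, where $0<q<l$ and $(q,l)=1$.

Let $2k$ be the weight of the mirrors $x_i=\theta x_j$, $\theta^l=1$, and let $\kappa_0$ be the weight of $x_i=0$. If $e=l$ we put $\kappa_0=0$. Assume that $r$ is a positive integer, and define $p>0$ and $m$ by
$$
r=l(n-1)k+\kappa_0=(p-1)l+q,\qquad m=nk-p.
$$
Put $z_i=x_i^l$, and let $[s^j]$ denote the coefficient of $s^j$. If $p\in\BZ$, define
$$
Q_\infty=[s^p]\prod_i(1+sz_i)^k.
$$
In the \emph{degenerate case} $k\in\BZ_{\ge0}$, $nk<p$, this expression vanishes, and we let $Q_\infty$ be its derivative in $k$ instead. If $m\in\BZ_{\ge0}$, $k\notin\BZ$, $ek\in\BZ$ and $\kappa_0\ge0$, define
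$$
Q_0=(x_1\cdots x_n)^{lk}\,[s^m]\prod_i(1+s/z_i)^k.
$$
Since $l(k-m)=\kappa_0+l-q>0$, this is an invariant polynomial divisible by $x_1\cdots x_n$. The two expressions correspond to the residue at infinity in \cite[Proposition 4.1]{CE} and the residue at zero in \cite[Section 5]{FS}.

\begin{proposition}\label{formula}
The singular covariants are given by $f_i=x_i^q\,\partial Q/\partial z_i$, where $Q$ is a nonzero linear combination of those of $Q_\infty,Q_0$ which are defined.
\end{proposition}

\begin{proof}
Write $f_i=x_i^qF_i$. For $f$ homogeneous of degree $r$, the equations for $\partial f_i/\partial x_i$ in \eqref{KZ} follow from the others by Euler's identity. After summation over $\theta$, the others read
$$
\frac{\partial F_i}{\partial z_j}=-k\,\frac{F_i-F_j}{z_i-z_j},\qquad i\ne j.
$$
So $F_i=\partial_iQ$, where $\partial_i=\partial/\partial z_i$ and $Q=\frac1p\sum x_i^{l-q}f_i$, and
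\begin{equation}\label{EPD}
(z_i-z_j)\partial_i\partial_jQ+k(\partial_i-\partial_j)Q=0.
\end{equation}
The function $\prod(s+z_i)^k$ satisfies \eqref{EPD}, hence so do $Q_\infty$ and $Q_0$. The resulting $f_i$ are polynomials (for $Q_0$, because $\kappa_0\ge0$).

Conversely, $G(l,1,n)$ acts on the covariants satisfying \eqref{KZ} through its cyclic quotient by $W$. So we may assume that $f$ transforms by a character. A Coxeter element of $G(l,1,n)$ has distinct eigenvalues on $E$. Evaluating at its regular eigenvector, we see that the character determines $f$ up to a scalar. For the trivial character, $p\in\BZ$ and $Q$ is proportional to $Q_\infty$.

For a nontrivial character, $Q=(x_1\cdots x_n)^\beta P(z)$, where $l\nmid\beta$, $l\mid e\beta$, and $P$ is symmetric and not divisible by $z_1$. The terms of \eqref{KZ} of lowest order in $x_1$ give $\kappa_0=\beta+q-l\ge0$, so $m=k-\beta/l$. Let $z_1^\delta g$ be the term of $Q$ of highest degree in $z_1$. Then \eqref{EPD} gives $(\delta-k)\partial_2g=0$. As $x_2$ divides $g$, we get $\delta=k$, that is, $m=\deg_{z_1}P$. Therefore $Q_0$ is defined and has the same character as $Q$.
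\end{proof}

\subsection{The support}
When $k$ is a positive rational number, write $k=a/b$ in lowest terms. Let $Z_j$ be the set of points at which $(z_1,\dots,z_n)$ is a permutation of
$$
(\underbrace{y_1,\dots,y_1}_{b},\dots,\underbrace{y_j,\dots,y_j}_{b},0,\dots,0)
$$
for some $y_1,\dots,y_j\in\BC$. This is the $G(l,1,n)$-orbit of a flat of dimension $j$. The stabilizer of that flat maps onto $G(l,1,n)/W=\BZ/e$ if $jb<n$, and onto the subgroup generated by $b$ if $jb=n$. So $Z_j$ consists of one $W$-orbit of flats in the first case, and of $(e,b)$ orbits in the second.

\begin{theorem}\label{family}
(i) Let $Q=Q_\infty$. If $k$ is not a positive rational number, or in the degenerate case, $Z=\{0\}$. Otherwise
$$
Z=Z_j,\qquad j=\min\big(\lfloor n/b\rfloor,\lfloor (p-1)/a\rfloor\big).
$$

(ii) Let $Q=Q_0$. Then $Z$ is the union of the hyperplanes $x_i=0$ if $e<l$, and of the subspaces $x_i=x_j=0$, $i\neq j$, if $e=l$.

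(iii) Let $Q=Q_0-\lambda Q_\infty$ with $\lambda\neq0$, so that $b>1$ divides $e$ and $n$. If $\lambda^b\ne1$ then $Z=Z_{n/b-1}$. If $\lambda^b=1$ then $Z$ is one of the $b$ orbits of flats in $Z_{n/b}$, namely the one on which $(x_1\cdots x_n)^{lk}=\lambda(y_1\cdots y_{n/b})^a$.
\end{theorem}

\begin{proof}
On a flat $X$, some number $n_0$ of coordinates vanish. The others fall into blocks of sizes $n_1,\dots,n_d$, on which the $z_i$ take independent values $y_1,\dots,y_d$. For generic $x\in X$ the vector $f(x)$ is fixed by $W_X$. So $f_i(x)=0$ if $x_i=0$, and $F_i(x)$ depends only on the block of $i$. Consequently $X\subset Z$ if and only if $Q|_X=0$.

(i) Here $f$ is a covariant of $G(l,1,n)$, so we may take $e=1$. Outside the degenerate case,
$$
Q_\infty|_X=\sum_{p_1+\dots+p_d=p}\ \prod_{j=1}^d\binom{kn_j}{p_j}y_j^{p_j}.
$$
This vanishes if and only if $kn_1,\dots,kn_d$ are nonnegative integers with sum less than $p$, which gives the answer. In the degenerate case, if $d\ge1$, the coefficient of $y_1^p$ is $\frac{d}{dk}\binom{kn_1}{p}\neq0$.

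(ii) If $n_0>0$ then $Q_0|_X=0$. If $n_0=0$, one of the coefficients of $Q_0|_X$ is a root of unity times $\binom{kn_1}{m}$. This is nonzero because $k>m$.

(iii) If $n_0>0$, then $X\subset Z$ if and only if $Q_\infty|_X=0$. This is equivalent to $b$ dividing all $n_j$. Indeed, in that case the inequality $k(n-n_0)<p$ holds automatically, since $k>m$. These flats make up $Z_{n/b-1}$.

Let $n_0=0$. If some $kn_j\notin\BZ$, then $Q_0|_X$ and $Q_\infty|_X$ have no monomial in common, so $Q|_X\ne0$. Otherwise $(x_1\cdots x_n)^{lk}=\theta\prod y_j^{kn_j}$ on $X$, where $\theta^b=1$. Let $\sigma_p\ne0$ be the $p$-th elementary symmetric function of the $y_j$, taken with multiplicities $kn_j$. As $m+p=nk$, we have $Q_\infty|_X=\sigma_p$ and $Q_0|_X=\theta\sigma_p$. So $X\subset Z$ if and only if $\theta=\lambda$.

Multiplying one coordinate by $e^{2\pi i/l}$ multiplies $\theta$ by $e^{2\pi ia/b}$. Hence the values of $\theta$ label the $b$ orbits in $Z_{n/b}$, and each of these orbits contains $Z_{n/b-1}$.
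\end{proof}

{\bf Remark.} For $e=1$ the argument does not use $(q,l)=1$, and it gives the support of the module $\widetilde Y_c$ of \cite{CE}. Outside the degenerate case this support is implicit in the proof of \cite[Theorem 4.3]{CE}. The degenerate case shows that the integers $1\le k<p/n$ should be removed from the set $\Sigma_r$ in that theorem.

\section{The support for the remaining groups}

\subsection{The rank 2 case}
Let $\ell=2$. Then $Z$ is determined by the set $I(f)$ of mirrors on which $f$ vanishes. For a line $L\subset\h$, let $\chi_L$ and $\psi_L$ be the characters by which its setwise stabilizer $N_L$ acts on $L$ and on $\h/L$. Call a $W$-stable set $I$ of mirrors \emph{admissible} if:
\begin{itemize}
\item for every $H\in I$, the weight $\kappa_H$ is a positive integer, and $N_H$ acts on $\pi_HE$ by $\chi_H^{r-\kappa_H}\psi_H^{\kappa_H}$;
\item for every line $L\notin I$, the character $\chi_L^r$ occurs in $E$;
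\item $\sum_{H\in I}\kappa_H<r$.
\end{itemize}
The map $\mathbb P(\h)\to\mathbb P(\h)/W=\mathbb P^1$ has three branch points. So there are at most three orbits of mirrors, and the conditions on characters are finitely many congruences.

\begin{proposition}\label{rank2}
If $f$ is unique up to a scalar, then $I(f)$ is the largest admissible set. Otherwise the singular covariants form a pencil, each orbit of mirrors equals $I(f)$ for exactly one member of the pencil, and $I(f)$ is empty for the other members.
\end{proposition}

\begin{proof}
If $f$ vanishes on $H$, then by \eqref{KZ} it vanishes to order exactly $\kappa_H$, with leading coefficient in $\pi_HE$. Thus $f$ is divisible by $\delta_{I(f)}$, where $\delta_I=\prod_{H\in I}\alpha_H^{\kappa_H}$. The quotient is not constant, since $E$ is irreducible. Together with equivariance, this shows that $I(f)$ is admissible.

We claim that for every admissible $I$ some singular covariant is divisible by $\delta_I$. The substitution $f=\delta_Ig$ twists $E$ by a character and replaces $(\kappa_H,\pi_H)$ by $(-\kappa_H,1-\pi_H)$ for $H\in I$. The empty set is admissible for the new data. So it suffices to treat $I=\emptyset$, allowing such twists of $E$.

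Let $\mathcal V^0$ and $\mathcal V^1$ be the sheaves on $\mathbb P(\h)/W$ of invariant sections of $E\otimes\mathcal O(r)$ and $E\otimes\mathcal O(r)\otimes\Omega^1$. Both have rank $2$, by admissibility at a generic line. Both have $H^1=0$, since $r>0$. The operator $d-\sum\kappa_H\pi_H\,d\alpha_H/\alpha_H$ maps $\mathcal V^0$ to $\mathcal V^1$.

Allowing simple poles over the three branch points enlarges $\mathcal V^1$ to $\mathcal V^0\otimes\mathcal O(1)$. Taking residues identifies the quotient at a branch point $L$ with the $\chi_L^r$-eigenspace of $E$, which is nonzero. Hence
$$
\dim H^0(\mathcal V^1)\le\dim H^0(\mathcal V^0)+2-3.
$$
So the operator has a kernel on global sections. This proves the claim, and with it the first assertion.

Suppose that $f,f'$ are independent singular covariants. They span the solutions of \eqref{KZ}, and $f\wedge f'$ is a nonzero multiple of $\prod\alpha_H^{\kappa_H}$. On $H$ both take values in the line $\ker\pi_H$, so some combination vanishes on $H$. It is unique up to a scalar, for otherwise $f\wedge f'$ would vanish to order at least $2\kappa_H$. In particular the weights in each orbit have sum less than $r$. As the sum of all weights is $2r$, no admissible set contains two orbits.
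\end{proof}

{\bf Remark.} Let $W$ be dihedral with two orbits of $m\ge2$ mirrors, and let $E=\h$. By \eqref{eig}, $r$ is odd and $f$ is unique up to a scalar. The proposition gives
\begin{equation}\label{dih}
f|_H=0\quad\Longleftrightarrow\quad \kappa_H\text{ is an odd integer and }0<\kappa_H<r/m.
\end{equation}

\subsection{The group $F_4$}
Here $E=\h$. Number the simple reflections along the diagram. Let $c_1$ be the value of $c$ on $s_1,s_2$, and $c_2$ its value on $s_3,s_4$. Then $r=6(c_1+c_2)$, and $r$ is prime to $6$ by \eqref{eig}. Put $\rho=2c_1+4c_2$.

\begin{proposition}\label{F4}
We have $Z=W\cdot\h^{W_J}$, where
$$
\begin{array}{ll}
J=\{3,4\}&\text{if $\rho$ is an odd integer and } r/3<\rho<r/2,\\
J=\{2,3,4\}&\text{if $\rho$ is an odd integer and } 0<\rho<r/3,\\
J=\{1,3,4\}&\text{if $2c_1$ is an odd integer and } 0<2c_1<r/3.
\end{array}
$$
Three more cases are obtained by reversing the diagram and exchanging $c_1$ with $c_2$. In all other cases $Z=\{0\}$.
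\end{proposition}

\begin{proof}
We restrict \eqref{KZ} to two-dimensional flats $X$, as is done for Dunkl systems in \cite{CHL}. The map $f|_X$ takes values in $X$. Its equation has a pole along each one-dimensional flat $L\subset X$, with residue $\sum_{H\supset L}\kappa_H\pi_H|_X$. This residue is $r(W')$ times the projector onto $X\cap L^\perp$, where $W'$ is the irreducible factor of $W_L$ not contained in $W_X$. So $f|_X$ satisfies \eqref{KZ} on $X$, with weights $\kappa_L=r(W')$.

Let $L_i$ be the line fixed by all $s_j$ with $j\ne i$, and let $X_{ij}=L_i+L_j$. The setwise stabilizers of $X_{14}$ and $X_{12}$ act on these planes as the dihedral groups $B_2$ and $G_2$, generated by the reflections in the two given lines \cite{H}. On $X_{14}$ the weight of $L_1$ is $\rho$. On $X_{12}$ the weights of $L_1$ and $L_2$ are $\rho$ and $2c_1$.

Since $r(\langle s_2,s_3\rangle)=r/3\notin\BZ$, Lemma \ref{local} gives $f|_{X_{14}}\neq0$. By \eqref{dih}, $L_1\subset Z$ if and only if $\rho$ is odd and $0<\rho<r/2$.

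If $X_{12}\subset Z$, then $L_1\subset Z$ and $r(\langle s_3,s_4\rangle)=3c_2>0$, i.e., $\rho>r/3$. Conversely, if $L_1\subset Z$ and $\rho>r/3$, then \eqref{dih} forces $f|_{X_{12}}=0$. If $f|_{X_{12}}\ne0$, then by \eqref{dih} $L_2\subset Z$ if and only if $2c_1$ is odd and $0<2c_1<r/3$. The symmetric statements hold for $L_4$, $X_{34}$ and $L_3$.

As $r$ is prime to $6$, at most one of the numbers $2c_1$, $2c_2$, $\rho$, $r-\rho$ is an odd integer. Thus the six cases are disjoint, and $Z$ cannot contain one of $L_1,L_2$ together with one of $L_3,L_4$. Every flat is conjugate to a sum of some of the $L_i$, so the proof is complete.
\end{proof}

\subsection{The groups $G_{26}$ and $G_{31}$}
For these groups $E$ is $\h$ or $\h^*$. We recall two results of Orlik and Solomon on $G_{26}$ (see \cite[Section 6.6]{OT}). First, there is an isomorphism between the orbit spaces of $G_{26}$ and $B_3=G(2,1,3)$ which divides degrees by $3$ and matches the discriminants and their strata. The mirrors with $n_H=3$ correspond to $x_i=\pm x_j$. Second, the Hessian of the invariant of degree $6$ maps the module of invariant vector fields isomorphically onto that of invariant $1$-forms.

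\begin{proposition}\label{G26}
(i) Let $W=G_{26}$, and let $H$ be a mirror with $n_H=3$. Put
$$
k=\frac12+\frac{\kappa_H-m_H}{3},\qquad p=\lceil r/6\rceil,
$$
where $m_H=1$ for $E=\h$ and $m_H=2$ for $E=\h^*$. Then $Z/W$ corresponds to the set given by Theorem \ref{family}(i) for $B_3$ with these $k,p$. For $(b,j)=(1,1),(1,2),(2,1),(3,1)$, the stabilizer of a component is respectively $G(3,1,2)$, $\BZ/2$, $\BZ/2\times\BZ/3$, $G_4$. Otherwise $Z=\{0\}$.

(ii) If $W=G_{31}$ then $Z=\{0\}$.
\end{proposition}

\begin{proof}
(i) We transfer \eqref{KZ} from one group to the other; compare \cite{CHL,AL}. For both choices of $E$, and also for $B_3$, the covariants are identified with the $1$-forms on the common orbit space.

A covariant vanishes at $x$ if and only if the $1$-form kills the tangent space to the stratum at the image of $x$. For $E=\h^*$ this holds because $f(x)$ is fixed by the stabilizer $W_x$. For $E=\h$, the Hessian maps $\h^{W_x}$ onto $(\h^*)^{W_x}$, since both spaces consist of values of covariants. So it is injective on $\h^{W_x}$, and the same criterion holds.

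Near a generic point of a mirror, put $\tau=\alpha_H^{n_H}$ and use the columns of the matrix $D$ in \eqref{loc} as a frame. On $\tau=0$ its first vector spans the conormal line. Consider a $W_H$-invariant system, written in this frame as $d\xi=A\xi$. Conjugating by $D$, we see that it has the form
$$
df=(\kappa_H\pi_H\,d\alpha_H/\alpha_H+\text{holomorphic})f
$$
if and only if, for $i,j>1$, the forms
$$
A_{11}-\frac{\kappa_H-m_H}{n_H}\frac{d\tau}{\tau}\quad\text{and}\quad A_{ij}
$$
are holomorphic on the orbit space, and $A_{1j}$, $A_{i1}/\tau$ are logarithmic. These conditions are preserved by changes of frame that respect the conormal line. They involve the group only through the number $(\kappa_H-m_H)/n_H$.

Choose weights for $B_3$ so that these numbers agree with those of $G_{26}$; this gives the stated $k$. Pull the system of $G_{26}$ back to the reflection representation of $B_3$. It differs from \eqref{KZ} by a polynomial $1$-form invariant under dilations, which must be zero. So $f$ corresponds to a singular covariant of $B_3$, of degree $2p-1$, with the same zero set in the orbit space.

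(ii) There is one orbit of mirrors, and $h=30$. The $e_i$ are $1,13,17,29$ or $7,11,19,23$. The group has elements of orders $2$, $3$ and $5$ with regular eigenvectors. So $(r,30)=1$ by \eqref{eig}, and Corollary \ref{coprime} applies.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}
In rank $1$ we have $Z=\{0\}$. By the Shephard--Todd classification, the statements listed in (i) cover all other groups, and in each of them $Z$ is equidimensional.

More than one orbit of components can occur only in Proposition \ref{rank2}, or in Theorem \ref{family}(i) with $jb=n$ and $e>1$. A group generated by two reflections has at most two orbits of mirrors. Their union is not admissible, since its total weight is $2r$. In Theorem \ref{family}(i), the equality $jb=n$ requires $nk\le p-1$. For $e=l$ this is impossible, because $l(p-1)<r=l(n-1)k$. This proves (ii). Part (iii) is Lemma \ref{local}(iii). \qed

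\end{document}
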